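\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Open Problem]{openproblem}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\un}{un}

\title{Embedding Tree Ising Models into Low Dimensional $\ell_1$:\\ Tight Bounds via Splitting Rare Events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Binary random variables $X_1,\dots,X_n$ define an $\ell_1$ metric through their disagreement probabilities $\Pr[X_i\ne X_j]$. Such a metric may need polynomially many dimensions, even if constant distortion is allowed. Charikar, Compton and Pabbaraju proved that $O(\log^2 n)$ dimensions suffice for constant distortion when the variables form a tree Ising model.

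We lower the dimension to the optimal $O(\log n)$ and the distortion to $1+\epsilon$, and we determine the price of this accuracy. For small $\epsilon$ and $n\ge\epsilon^{-1/\sqrt\epsilon}$, the worst-case dimension of a $(1+\epsilon)$-embedding of a tree Ising model is $2^{\Theta(1/\sqrt\epsilon)}\log n$. The exponential dependence comes from external fields: without them, $\epsilon^{-O(1)}\log n$ dimensions are enough. We also address the four open problems of Charikar, Compton and Pabbaraju. Truncated tree metrics and polytree Bayesian networks embed with constant distortion in $O(\log n)$ dimensions, while Bayesian networks and Ising models of treewidth two can require $n^{\Omega(1)}$ dimensions.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

There is no Johnson--Lindenstrauss lemma for $\ell_1$: some $n$-point subsets need $n^{\Omega(1/\alpha^2)}$ dimensions for distortion $\alpha$ \cite{BC05,LN04}. One therefore looks for structure that makes dimension reduction possible. Up to scaling, every finite $\ell_1$ metric has the form $d(i,j)=\Pr[X_i\ne X_j]$ for some binary random variables, and Charikar, Compton and Pabbaraju \cite{CCP23} proposed to look for structure in their joint distribution. Their main theorem embeds every tree Ising model with distortion $O(1)$ in dimension $O(\log^2 n)$. To our knowledge this has remained the best bound.

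Tree \emph{metrics} behave better. Lee, de Mesmay and Moharrami \cite{LMM13} embed them with distortion $1+\epsilon$ in dimension $\epsilon^{-O(1)}\log n$. As tree metrics are limits of rescaled tree Ising metrics, it is natural to ask: {\em Do tree Ising models admit near-isometric embeddings in logarithmic dimension, and how must the dimension depend on $\epsilon$?}

We show that they do, and that the dependence is not polynomial. The answer is $2^{\Theta(1/\sqrt\epsilon)}\log n$. Our approach differs from that of \cite{CCP23}, where the metric is first replaced by a truncated tree metric, a step that already loses a constant factor. We work with an exact formula for the metric instead, and obtain the optimal dimension for truncated tree metrics as a consequence.

\paragraph*{Related Work:}
Charikar and Sahai \cite{CS02} embedded tree metrics in $O(\epsilon^{-2}\log^2 n)$ dimensions. We use the later bound of \cite{LMM13} as a black box. Lee and Moharrami \cite{LM13} showed that a star needs $\Omega(\log n/(\epsilon^2\log(1/\epsilon)))$ dimensions. Like theirs, our lower bound finds a small set of coordinates and ends with a volume argument. Truncated metrics on lines and trees were embedded in \cite{AFGN22,Fil20,CCP23}.

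Several of our steps adapt known ideas. Gluing pieces of a tree by random isometries is the re-randomization method of \cite{Sch96,LMM13}. Our flattening lemma chops, hashes and folds coordinates, as the truncation theorem of \cite{CCP23} does, and we analyze it with the expander collision argument of Berinde et al.\ \cite{BGIKS08}. Pasting embeddings of annuli with slowly varying weights is a standard technique \cite{Bau07,OO19}. Our second-order version is analogous to the IMS localization formula for Schr\"odinger operators \cite{Sim83}.

\section{Overview of Results}

\subsection{Embedding Tree Ising Models}

Throughout, the metric of a distribution on $\{0,1\}^n$ is $d(i,j)=\Pr[X_i\ne X_j]$, and $n\ge2$. Our main result is the following.

\begin{restatable}[Embedding Tree Ising Models]{theorem}{thmmain}\label{thm:main}
For every $\epsilon\in(0,1]$, the metric of any tree Ising model on $n$ variables embeds into $\ell_1^k$ with distortion $1+\epsilon$, where $k=2^{O(1/\sqrt\epsilon)}\log n$.
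\end{restatable}

For constant distortion the dimension $O(\log n)$ is optimal, since $n$ independent fair bits are equidistant. The dependence on $\epsilon$ is also optimal, up to the constant in the exponent.

\begin{restatable}[Matching lower bound]{theorem}{thmlower}\label{thm:lower}
Let $0<\epsilon\le1/20$ and $n\ge\epsilon^{-1/\sqrt\epsilon}$. There is a tree Ising model on at most $n$ variables whose metric needs $k=\Omega(2^{1/(48\sqrt\epsilon)}\log n)$ for any embedding into $\ell_1^k$ with distortion $1+\epsilon$.
\end{restatable}

The hard instance contains very biased variables, and this is unavoidable.

\begin{theorem}[Balanced models]\label{thm:balanced}
If $b\le\Pr[X_i=1]\le1-b$ for all $i$, then dimension $(2/(b\epsilon))^{O(1)}\log n$ suffices in Theorem~\ref{thm:main}. In particular, $(2/\epsilon)^{O(1)}\log n$ suffices for models with no external field.
\end{theorem}

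\emph{Balanced models.} Independent samples from the model estimate all distances up to a small additive error, but they miss tiny distances. At small scales the metric is nearly a tree metric, so \cite{LMM13} handles tiny distances, but not large ones. The difficulty is that the same coordinates must do both jobs, or else short distances are counted twice. We cut the tree into small clusters, and flatten the tree embedding of each cluster until it looks like a sample: a vector in $[0,1]^k$ with almost all entries $0$ or $1$. Random permutations of the coordinates then glue the clusters together, and reproduce the decay of correlations along the tree.

\emph{General models.} A variable that takes its less likely value with probability about $e^{-2\lambda}$ lives at scale $\lambda$. By rescaling, the balanced case handles any window of $L$ consecutive scales in dimension $(e^{L}/\epsilon)^{O(1)}\log n$. The usual way to paste windows has error $O(1/L)$, which would force $L\approx1/\epsilon$. Instead, we split the model into two models that receive fractions about $\cos^2$ and $\sin^2$ of each rare event, with a phase that rotates slowly with $\lambda$. We adjust their edge lengths so that the first-order errors cancel. The error is then $O(1/L^2)$, and $L\approx1/\sqrt\epsilon$ suffices.

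\emph{Lower bound.} We use a tree in which each child keeps an independent half of its parent's event. A near-isometric embedding must imitate this by keeping half of the parent's coordinates, up to an error $O(\sqrt\epsilon)$. The number of useful coordinates therefore halves $\Omega(1/\sqrt\epsilon)$ times.

\subsection{Truncated Tree Metrics}

The work of \cite{CCP23} embeds truncated tree metrics in $O(\log^2 n)$ dimensions and asks for the right bound. It is $\Theta(\log n)$, the lower bound coming from stars.

\begin{restatable}[Capped trees]{corollary}{corcap}\label{cor:cap}
Let $t$ be the metric of a weighted tree on $n$ vertices, and let $M\ge0$ be a function on the vertices with $|M_x-M_y|\le t(x,y)$. Then $\min(t(x,y),\max(M_x,M_y))$ embeds into $\ell_1^{O(\log n)}$ with distortion $O(1)$.
\end{restatable}

\subsection{Polytrees and Treewidth Two}

The other three questions of \cite{CCP23} concern Bayesian networks of treewidth one, Bayesian networks of treewidth two, and Ising models on more general graphs. A \emph{polytree} is a Bayesian network whose underlying undirected graph is a tree; a node may have many parents.

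\begin{restatable}[Polytrees]{theorem}{thmpoly}\label{thm:poly}
For every $\epsilon\in(0,1]$, the metric of any polytree on $n$ binary variables embeds into $\ell_1^k$ with distortion $3+\epsilon$, where $k=2^{O(1/\sqrt\epsilon)}\log n$.
\end{restatable}

\begin{restatable}[Treewidth 2 lower bound]{theorem}{thmtw}\label{thm:tw}
There is a constant $c>0$ such that, for infinitely many $n$, there are a binary Bayesian network and an Ising model with no external field, each on a graph with $n$ vertices and treewidth $2$, whose metrics need $\Omega(n^{c/\alpha^2})$ dimensions for distortion $\alpha$ in $\ell_1$.
\end{restatable}

This improves the treewidth $3$ example of \cite{CCP23}. For both kinds of models, the boundary lies between treewidth one and treewidth two.

\section{Preliminaries and Notation}

\subsection{Notation}
We write $\|\cdot\|$ for the $\ell_1$ norm, $v[i]$ for the $i$th coordinate of $v$, and $\log$ for the natural logarithm. All constants in $O(\cdot)$ are absolute, and $A=B+O(C)$ means $|A-B|=O(C)$. A map $F$ is \emph{$\epsilon$-accurate} for $d$ if $\|F(x)-F(y)\|=(1+O(\epsilon))d(x,y)$ for all $x,y$. For the upper bounds it suffices to construct $\epsilon$-accurate maps when $1/\epsilon$ is an integer larger than a suitable constant, and we assume this in their proofs. We set
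\[H=\log(1/\epsilon).\]

\subsection{Tree Ising Models}\label{sec:models}
An Ising model on a graph gives the spins $\xi_i=(-1)^{X_i}$ probability proportional to $\exp(\sum_{i\sim j}J_{ij}\xi_i\xi_j+\sum_i\gamma_i\xi_i)$. The $\gamma_i$ are the external field. On a tree, this is the same as sampling the root and then sampling each child conditionally on its parent, with all probabilities in $(0,1)$. We also allow probabilities $0$ and $1$. This changes neither bound, because a small perturbation of the parameters multiplies all nonzero distances by factors close to $1$. (For an upper bound, embed one variable from each class of almost surely equal variables. For a lower bound, note that non-embeddability is an open condition.) In the upper bounds we may thus assume that every edge has correlation $\rho$ with $0<|\rho|<1$.

Choose signs $s_x\in\{\pm1\}$ so that the variables $X'_x$, equal to $X_x$ if $s_x=1$ and to $1-X_x$ otherwise, are positively correlated along every edge. Define $h_x$ and $\sigma_x$ by
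\[p_x:=\Pr[X'_x=1]=\sigma_xe^{h_x},\qquad \sigma_x=\frac1{2\cosh h_x}=\sqrt{p_x(1-p_x)}.\]
Give each edge the length $-\log|\rho|$, and let $\tau$ be the resulting tree metric. The conditional expectation of a child is an affine function of its parent, so correlations multiply along paths. The covariance of $X'_x$ and $X'_y$ is therefore $c(x,y)=\sigma_x\sigma_ye^{-\tau(x,y)}$, and
\begin{align}
q(x,y):=\Pr[X'_x=0,X'_y=1]&=\sigma_x\sigma_y\big(e^{h_y-h_x}-e^{-\tau(x,y)}\big),\label{eq:q}\\
d(x,y)&=2\sigma_x\sigma_y\big(\cosh(s_xh_x-s_yh_y)-s_xs_ye^{-\tau(x,y)}\big).\label{eq:d}
\end{align}
The quantities \eqref{eq:q} are nonnegative exactly when $h$ is $1$-Lipschitz for $\tau$. The other two entries of each edge's probability table are always positive. So \emph{every} triple $(\tau,h,s)$ with $h$ $1$-Lipschitz defines a model. We view edges as segments on which $h$ is linear. Adding points of these segments as vertices does not change \eqref{eq:d}. Since $\cosh\ge1$,
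\begin{equation}\label{eq:far}
\text{changing $\tau(x,y)$ between two values that are at least $H$ multiplies $d(x,y)$ by $1+O(\epsilon)$.}
\end{equation}

We add the two constant variables $\zero$ and $\one$ to the metric space. The \emph{pole} $\pol(x)$ of a vertex is the constant nearer to it, with ties broken arbitrarily. It is determined by the sign of $s_xh_x$, and $d(x,\pol(x))=1/(1+e^{2|h_x|})$.

\subsection{Rare Event Metrics}
Near a pole, \eqref{eq:d} has a simpler limit. Given a tree metric $\tau$, a $1$-Lipschitz function $\lambda$, and an extra point $o$, define
\[r_{\tau,\lambda}(x,y)=e^{-2\lambda_x}+e^{-2\lambda_y}-2e^{-\lambda_x-\lambda_y-\tau(x,y)},\qquad r_{\tau,\lambda}(x,o)=e^{-2\lambda_x}.\]
Adding a constant to $\lambda$ only rescales $r_{\tau,\lambda}$.

\begin{lemma}\label{lem:rare}
\begin{enumerate}
\item[(a)] If $\lambda_x\le\lambda_y$, then $r_{\tau,\lambda}(x,y)=\Theta\big(e^{-2\lambda_x}\min(1,\tau(x,y))\big)$ and $|r_{\tau,\lambda}(x,y)-e^{-2\lambda_x}|\le e^{-2\lambda_y}$.
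\item[(b)] In a model $(\tau,h,s)$, if $x,y$ have the same pole and $|h_x|,|h_y|\ge H$, then $d(x,y)=(1+O(\epsilon))r_{\tau,|h|}(x,y)$ and $d(x,\pol(x))=(1+O(\epsilon))r_{\tau,|h|}(x,o)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $A=e^{-\lambda_x}$, $B=e^{-\lambda_y}$ and $\rho=e^{-\tau(x,y)}$, so that $\rho A\le B\le A$. Then $r_{\tau,\lambda}(x,y)=A^2(1-\rho^2)+(B-\rho A)^2$, and the second term is at most the first. Also $r_{\tau,\lambda}(x,y)-A^2=B^2-2\rho AB\in[-B^2,B^2]$.

(b) We have $\sigma_x=(1+O(\epsilon))e^{-|h_x|}$, likewise for $y$, and $\cosh(s_xh_x-s_yh_y)=\cosh(|h_x|-|h_y|)$. If $s_xs_y=1$, the first claim follows from \eqref{eq:d}. Otherwise $h_x$ and $h_y$ have opposite signs, so $\tau(x,y)\ge2H$ and the sign of the last term in \eqref{eq:d} affects only a factor $1+O(\epsilon)$. The second claim is immediate.
\end{proof}

\subsection{Tree Metrics}
We use the following result. Edges of length zero are allowed, since they can be contracted.

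\begin{theorem}[{\cite[Theorem 1.1]{LMM13}}]\label{thm:lmm}
For $\eta\in(0,1/2)$, every $N$-point tree metric embeds with distortion $1+\eta$ into $\ell_1$ of dimension $O(\eta^{-4}\log(1/\eta)\log N)$.
\end{theorem}

\section{Balanced Tree Ising Models}

In this section we prove the following form of Theorem~\ref{thm:balanced}, which follows by taking $e^{2L}=1/b$.

\begin{theorem}\label{thm:bulk}
For any model $(\tau,h,s)$ on $n$ vertices and any $L\ge0$, the set $\{x:|h_x|\le L\}\cup\{\zero,\one\}$ has an $\epsilon$-accurate embedding in dimension $(e^L/\epsilon)^{O(1)}\log n$.
\end{theorem}

\subsection{Flat Embeddings of Tree Metrics}
We first move a large $\ell_1$ ball into a unit cube of proportional dimension. Call a coordinate \emph{fractional} if it is not an integer.

\begin{lemma}[Flattening]\label{lem:flat}
Let $\eta\in(0,1/4)$, $D=\lceil2/\eta\rceil$ and $K=\lceil32eD/\eta\rceil$. For every integer $m\ge1$ there is a map $\Phi:\{u\in\R_{\ge0}^m:\|u\|\le m\}\to[0,1]^{2Km}$ with $\Phi(0)=0$ and
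\[(1-2\eta)D\|u-v\|\le\|\Phi(u)-\Phi(v)\|\le D\|u-v\|,\]
such that $\Phi(u)$ has at most $D|\supp u|$ fractional coordinates.
\end{lemma}
\begin{proof}
Call the elements $(j,l)$ of $[m]\times[m]$ \emph{cells}, and $j$ the column of the cell. The unary encoding $\un(u)[j,l]=\min(1,\max(0,u[j]-l+1))$ is an isometry. Call a set $S$ of cells \emph{admissible} if $\sum_j\max\{l:(j,l)\in S\}\le4m$, where empty columns count $0$. Subsets of admissible sets are admissible. Since $\sum_j\lceil u[j]\rceil\le2m$, the support of $\un(u)-\un(v)$ is admissible.

\emph{An expander.} Cut each nonempty column of an admissible set at its top element, and concatenate these columns. The set is determined by which columns are nonempty, by the positions of its elements in the concatenation, and by which elements are tops. So there are at most $(4em/s)^{2s}2^s\le(16m/s)^{2s}$ admissible sets of size $s$, where $1\le s\le4m$.

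Join each cell to $D$ independent uniform buckets in $[Km]$. Reveal the $Ds$ edges of a set of $s$ cells one at a time. Each hits an already used bucket with conditional probability at most $Ds/(Km)$. The probability that this happens at least $t=\lceil\eta Ds\rceil\ge2s$ times is at most
\[\binom{Ds}{t}\Big(\frac{Ds}{Km}\Big)^t\le\Big(\frac{eDs}{\eta Km}\Big)^t\le\Big(\frac s{32m}\Big)^{2s}.\]
As $\sum_{s\ge1}4^{-s}<1$, we can fix the edges so that each admissible $S$ reaches at least $(1-\eta)D|S|$ buckets. Let $A$ be the adjacency matrix from cells to buckets, with multiplicities.

\emph{The map.} Let $\Gamma:\R\to[0,1]^2$ go around the boundary of the unit square at unit speed, with $\Gamma(0)=(0,0)$. Then $\|\Gamma(t)-\Gamma(t')\|\le|t-t'|$, with equality when $|t-t'|\le1$. Define $\Phi(u)$ by applying $\Gamma$ to each coordinate of $A\un(u)$. The upper bound is clear. The vector $\un(u)$ has at most $|\supp u|$ fractional coordinates. Each affects at most $D$ buckets, and a fractional bucket gives one fractional coordinate of $\Phi(u)$.

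For the lower bound we follow \cite{BGIKS08}. Let $z=\un(u)-\un(v)$, whose entries lie in $[-1,1]$. List the cells $w\in\supp z$ in decreasing order of $|z[w]|$, and give the edges of $w$ weight $|z[w]|$. Call an edge \emph{repeated} if an earlier edge has the same bucket. The first $s$ cells have at most $\eta Ds$ repeated edges, for each $s$. By summation by parts, the repeated edges have total weight at most $\eta D\|z\|$. By the two properties of $\Gamma$, a bucket contributes to $\|\Phi(u)-\Phi(v)\|$ at least the weight of its first edge minus the weights of its repeated edges. The total is at least $(1-2\eta)D\|z\|$.
\end{proof}

\begin{corollary}[Flat tree embedding]\label{cor:flat}
Let $\eta\in(0,1/4)$ and $N\ge2$. Let $t$ be a tree metric on at most $N$ points, all within distance $R$ of a point $a$, where $R\ge C_0\eta^{-7}\log N$ for a large constant $C_0$. There is an $\eta$-accurate embedding $G$ of $t$ into $[0,1]^{O(R/\eta)}$ such that $G(a)=0$ and every $G(x)$ has at most $\eta R$ fractional coordinates.
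\end{corollary}
\begin{proof}
Take the embedding of Theorem~\ref{thm:lmm}, scaled to be non-expanding and translated so that $a\mapsto0$. Split each coordinate into its positive and negative parts. This gives $G_0$ with values in $\R^{m_0}_{\ge0}$, where $m_0=O(\eta^{-5}\log N)$. Let $m=\lceil R/D\rceil\ge m_0$, pad with zeros, and set $G=\Phi(G_0/D)$. The dimension is $2Km=O(R/\eta)$, and there are at most $Dm_0\le\eta R$ fractional coordinates.
\end{proof}

\subsection{Embedding a Single Cluster}
We now begin the proof of Theorem~\ref{thm:bulk}. Clamping $h$ to $[-L,L]$ keeps it $1$-Lipschitz and does not change the distances we need. Next, shorten all edges longer than $2L+H$ to that length. This keeps $h$ $1$-Lipschitz, and is harmless by \eqref{eq:far}. With $C$ a large constant, set
\[\beta=\tfrac14e^{-2L},\qquad\eta=\epsilon^2\beta^2,\qquad\delta=\eta^2,\qquad k=\lceil C\eta^{-11}\log n\rceil.\]
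We first embed $d'(x,y)=\Pr[X'_x\ne X'_y]$, which is \eqref{eq:d} with all signs $+1$. We have
\begin{equation}\label{eq:beta}
\sigma_x^2\ge\beta,\qquad\beta\le p_x\le1-\beta,\qquad d'(x,y)\ge\beta\min(1,\tau(x,y)).
\end{equation}
Since $h$ and $\log\sigma$ are $1$-Lipschitz, Taylor expansion gives, for $x,y$ within distance $\delta$ of a point $a$,
\begin{equation}\label{eq:local}
d'(x,y)=(1+O(\delta))\,2\sigma_a^2\tau(x,y),\qquad q(x,y)=\sigma_a^2\big(\tau(x,y)+h_y-h_x\big)+O(\delta^2).
\end{equation}

Root the tree and fix an \emph{offset} $\theta\in(0,\delta]$. The \emph{anchors} are the root and all points of depth $\theta,\theta+\delta,\theta+2\delta,\dots$. Add them as vertices. The number of vertices is now $N=O(n/\eta^3)$, so $k$ exceeds $\eta^{-10}\log N$ by a large constant factor. For $x$ other than the root, let $a(x)$ be the nearest anchor strictly above $x$. The \emph{cluster} of an anchor $a$ is $T_a=\{a\}\cup\{x:a(x)=a\}$, a subtree of radius at most $\delta$.

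\begin{lemma}[Local templates]\label{lem:template}
For each anchor $a$ there are maps $Y_a:T_a\to[0,1]^k$ and $W_a:T_a\to\{0,1\}^k$ with $Y_a(a)=W_a(a)$ such that, for all $x,y\in T_a$:
\begin{enumerate}
\item[(a)] $\|Y_a(x)-Y_a(y)\|=(1+O(\eta))kd'(x,y)$;
\item[(b)] $\|Y_a(x)-W_a(x)\|=O(\eta\delta k)$;
\item[(c)] $W_a(x)$ has $\lfloor kp_x\rfloor$ ones, and $\langle W_a(a),W_a(x)\rangle=\lfloor k\Pr[X'_a=X'_x=1]\rfloor$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define tree metrics $t^+$ and $t^-$ on $T_a$ by giving the edge from $x$ down to $y$ the lengths $k\sigma_a^2(\tau(x,y)\pm(h_y-h_x))\ge0$. They measure the flips from $0$ to $1$ and from $1$ to $0$. Both have radius at most $R=k\delta$. Corollary~\ref{cor:flat} gives embeddings $G^+,G^-$ of dimension $O(\eta k)\le\beta k/2$. Let $I\subset[k]$ have size $\lfloor kp_a\rfloor$. Place the coordinates of $G^+$ outside $I$ and those of $G^-$ inside $I$, and set
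\[Y_a(x)=1_I+G^+(x)-G^-(x).\]
Since $t^++t^-=2k\sigma_a^2\tau$, part (a) follows from \eqref{eq:local}.

By \eqref{eq:local} again, $\|G^+(x)\|=kq(a,x)+O(\eta\delta k)$ and $\|G^-(x)\|=kq(x,a)+O(\eta\delta k)$. Write $P=\Pr[X'_a=X'_x=1]=p_a-q(x,a)=p_x-q(a,x)$. Up to an error $O(\eta\delta k)$, the entries of $Y_a(x)$ thus sum to $kP$ inside $I$ and to $k(p_x-P)$ outside $I$. Round the at most $2\eta\delta k$ fractional entries. Then flip $O(\eta\delta k)$ entries to get exactly $\lfloor kP\rfloor$ ones inside $I$ and $\lfloor kp_x\rfloor-\lfloor kP\rfloor$ ones outside. There is room for this, since $P\le p_a$ and $p_x-P=O(\delta)$. The result is $W_a(x)$. For $x=a$ no change is needed.
\end{proof}

\subsection{Gluing the Clusters}

\begin{lemma}[Re-randomization]\label{lem:glue}
There are coordinate permutations $\pi_a$ and vectors $Z(x)\in\{0,1\}^k$ such that $Z(x)=\pi_aW_a(x)$ whenever $x\in T_a$, and for all vertices $x,y$,
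\[\|Z(x)-Z(y)\|=kd'(x,y)+O(\eta\delta k/\beta).\]
\end{lemma}
\begin{proof}
At the root $a$, set $Z(a)=W_a(a)$. Working downwards, choose $\pi_a$ uniformly among the permutations with $\pi_aW_a(a)=Z(a)$, and set $Z=\pi_aW_a$ on $T_a$. This is possible because both vectors have $\lfloor kp_a\rfloor$ ones. Define
\[\hat p_x=\frac{\lfloor kp_x\rfloor}k,\qquad\hat c(x,y)=\frac{\langle Z(x),Z(y)\rangle}k-\hat p_x\hat p_y,\qquad e(x,y)=\frac{|\hat c(x,y)-c(x,y)|}{\sigma_x\sigma_y}.\]
Note that $\|Z(x)-Z(y)\|/k-d'(x,y)=-2(\hat c(x,y)-c(x,y))+O(1/k)$. So it suffices to prove $e(x,y)=O(\eta\delta/\beta)$. If $x,y$ lie in a common cluster, this follows from Lemma~\ref{lem:template}(a),(b), because $d'(x,y)=O(\delta)$.

\emph{One step.} Let $a=a(x)$, and let $y$ be a vertex that is not strictly below $a$. Condition on the permutations of all anchors other than $a$ and its descendants. This fixes $Z(a)$ and $Z(y)$. The conditional mean of $Z(x)$ is constant on the ones of $Z(a)$ and constant on its zeros, so
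\[\E[Z(x)]=\hat p_x1_{[k]}+\kappa\,(Z(a)-\hat p_a1_{[k]}),\qquad\kappa=\frac{\hat c(a,x)}{\hat c(a,a)}=\frac{\sigma_x}{\sigma_a}e^{-\tau(a,x)}+O\Big(\frac1{\beta k}\Big),\]
where the last equality uses Lemma~\ref{lem:template}(c). Hence $\E[\hat c(x,y)]=\kappa\,\hat c(a,y)$. Moreover $\langle Z(x),Z(y)\rangle$ is a sum of two hypergeometric variables, each with at most $k$ draws. By Hoeffding's inequality \cite{Hoe63}, each deviates from its mean by more than $\eta^5k$ with probability at most $2e^{-2\eta^{10}k}<1/(2N^2)$. We can therefore fix the permutations so that, for all such pairs,
\[\hat c(x,y)=\frac{\sigma_x}{\sigma_a}e^{-\tau(a,x)}\hat c(a,y)+O(\eta^5).\]
The true covariances satisfy this with no error, since $\tau(x,y)=\tau(x,a)+\tau(a,y)$. Thus
\begin{equation}\label{eq:step}
e(x,y)\le e^{-\tau(a,x)}e(a,y)+O(\eta^5/\beta).
\end{equation}

\emph{Iteration.} Suppose $x,y$ share no cluster, and $x$ is at least as deep as $y$. Then $a=a(x)$ is not the root and $y$ is not strictly below $a$, as otherwise $y\in T_a$. Apply \eqref{eq:step}, replace $x$ by $a$, and repeat until the two vertices share a cluster. Every step has length $\tau(a,x)=\delta$, except possibly the first step of each endpoint. Summing a geometric series gives $e(x,y)=O(\eta\delta/\beta)+O(\eta^5/(\beta\delta))=O(\eta\delta/\beta)$.
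\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
The maps $\pi_aY_a$ disagree slightly at the anchors, so we fade out each mismatch along the next cluster. For an anchor $b$ with $a=a(b)$, let $\Xi(b)=\pi_aY_a(b)-Z(b)$, and let $\Xi=0$ at the root. Then $\|\Xi(b)\|=O(\eta\delta k)$. For $x\in T_a$ define
\[F_\theta(x)=\pi_aY_a(x)+\Big(1-\frac{\tau(a,x)}\delta\Big)\Xi(a).\]
This is well defined. Indeed, if $b$ is an anchor and $a=a(b)$, then $\tau(a,b)=\delta$ or $\Xi(a)=0$, so both $T_a$ and $T_b$ give $b$ the value $Z(b)+\Xi(b)$. Also
\begin{equation}\label{eq:close}
\|F_\theta(x)-Z(x)\|=O(\eta\delta k).
\end{equation}
Concatenate the maps $(\epsilon/k)F_\theta$ over the $1/\epsilon$ offsets $\theta\in\{\epsilon\delta,2\epsilon\delta,\dots,\delta\}$. We check that the result is $\epsilon$-accurate for $d'$ on the original vertices.

\textbf{Case 1: $\tau(x,y)\ge\epsilon\delta$.} Here $d'(x,y)\ge\beta\epsilon\delta$. For every offset, Lemma~\ref{lem:glue} and \eqref{eq:close} give relative error $O(\eta/(\beta^2\epsilon))=O(\epsilon)$.

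\textbf{Case 2: $\tau(x,y)<\epsilon\delta$.} If $x,y$ share a cluster, the fading term contributes $O(\eta k\tau(x,y))=O(\epsilon kd'(x,y))$. Lemma~\ref{lem:template}(a) then gives $\|F_\theta(x)-F_\theta(y)\|=(1+O(\epsilon))kd'(x,y)$. The depths along the path from $x$ to $y$ include at most one multiple of $\epsilon\delta$, so $x,y$ share a cluster for all but at most one offset. For that offset, cut the path at its anchors. The triangle inequality and \eqref{eq:local} give $\|F_\theta(x)-F_\theta(y)\|=O(kd'(x,y))$. Its weight is $\epsilon$, so the total relative error is $O(\epsilon)$.

Finally we restore the signs. If $s_x=-1$, replace each $F_\theta(x)$ by $1_{[k]}-F_\theta(x)$. Set $F_\theta(\zero)=0$ and $F_\theta(\one)=1_{[k]}$. For equal signs $d=d'$ and nothing changes. For opposite signs, $d(x,y)=1-d'(x,y)\ge2\beta$ by \eqref{eq:d}, and the distance for each offset is
\[k-\|Z(x)-Z(y)\|+O(\eta\delta k)=kd(x,y)+O(\eta\delta k/\beta).\]
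Distances to $\zero$ and $\one$ are at least $\beta$, and by \eqref{eq:close} they have additive error $O(\eta\delta)$. All these relative errors are $O(\epsilon)$. The dimension is $k/\epsilon=(e^L/\epsilon)^{O(1)}\log n$.
\end{proof}

\begin{corollary}[A window of scales]\label{cor:window}
Let $\tau$ be a tree metric on $n$ vertices, $\lambda$ a $1$-Lipschitz function, and $J$ an interval of length $L$. Then $\{x:\lambda_x\in J\}\cup\{o\}$ has an embedding that is $\epsilon$-accurate for $r_{\tau,\lambda}$, in dimension $(e^L/\epsilon)^{O(1)}\log n$.
\end{corollary}
\begin{proof}
Shift $\lambda$ so that $J\subseteq[H,H+L]$. Apply Lemma~\ref{lem:rare}(b) and Theorem~\ref{thm:bulk} to the model with $h=-\lambda$ and all signs $+1$, with $\zero$ in the role of $o$.
\end{proof}

\section{General Tree Ising Models}

Fix a model $(\tau,h,s)$. Write $\lambda=|h|$, $r=r_{\tau,\lambda}$ and $\mu_x=e^{-2\lambda_x}$.

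\subsection{Splitting a Rare Event Metric}
Let $\zeta=\sqrt\epsilon/6$. For $t\ge0$ put $t'=\zeta\max(0,t-2H)$, and define
\[\phi_0(t)=\sqrt{\epsilon+(1-\epsilon)\cos^2t'},\qquad\phi_1(t)=\sqrt{\epsilon+(1-\epsilon)\sin^2t'}.\]
These functions are continuously differentiable. With $u_j=\phi_j'/\phi_j$, they satisfy
\begin{equation}\label{eq:phi}
\sqrt\epsilon\le\phi_j\le1,\qquad|\phi_j'|\le\zeta,\qquad|u_j|\le\frac\zeta{\phi_j}\le\frac16,\qquad\phi_0^2+\phi_1^2=1+\epsilon,\qquad\phi_0^2u_0+\phi_1^2u_1=0.
\end{equation}
Let $g_j(t)=t-\log\phi_j(t)$, so that $g_j'=1-u_j\in[5/6,7/6]$. Define a new tree metric by integrating along the path from $x$ to $y$ with respect to $\tau$-length:
\[\tau_j(x,y)=\int_{x\to y}g_j'(\lambda_z)\,dz.\]
By the chain rule, $g_j\circ\lambda$ is $1$-Lipschitz for $\tau_j$. So we may define
\[r_j=r_{\tau_j,\,g_j\circ\lambda},\qquad\mu_{j,x}=r_j(x,o)=e^{-2g_j(\lambda_x)}=\phi_j(\lambda_x)^2\mu_x.\]

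The next lemma is the source of the exponent $1/\sqrt\epsilon$. The weights change at speed $\zeta$, but the error is only $O(\zeta^2)$.

\begin{lemma}[Splitting]\label{lem:split}
For all vertices $x,y$, we have $r_0(x,y)+r_1(x,y)=(1+O(\epsilon))r(x,y)$.
\end{lemma}
\begin{proof}
Abbreviate $\tau=\tau(x,y)$, $\phi_j(z)=\phi_j(\lambda_z)$ and $u_j(z)=u_j(\lambda_z)$. Let $I_j=\int_{x\to y}u_j(z)\,dz$, so that $\tau_j(x,y)=\tau-I_j$. From the definitions,
\[r_0(x,y)+r_1(x,y)-(1+\epsilon)r(x,y)=-2e^{-\lambda_x-\lambda_y-\tau}(S-1-\epsilon),\qquad S=\sum_{j}\phi_j(x)\phi_j(y)e^{I_j}.\]
We expand $e^{I_j}=1+I_j+R_j$ and estimate the three parts of $S$ using \eqref{eq:phi}.

The constant terms give
\[\sum_j\phi_j(x)\phi_j(y)=1+\epsilon-\frac12\sum_j(\phi_j(x)-\phi_j(y))^2=1+\epsilon+O(\zeta^2\tau^2).\]

For $z$ on the path, $|\phi_j(x)\phi_j(y)-\phi_j(z)^2|\le\zeta\tau\phi_j(z)+\zeta^2\tau^2$. Since $\sum_j\phi_j(z)^2u_j(z)=0$, the linear terms give
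\[\sum_j\phi_j(x)\phi_j(y)I_j=\int_{x\to y}\sum_j\big(\phi_j(x)\phi_j(y)-\phi_j(z)^2\big)u_j(z)\,dz=O(\zeta^2(\tau^2+\tau^3)).\]

Finally, $\log\phi_j$ is $\frac16$-Lipschitz, so $\phi_j(z)\ge e^{-\tau/6}\phi_j(x)$ on the path. Hence $\phi_j(x)|I_j|\le\zeta\tau e^{\tau/6}$, and the same holds for $y$. As $|R_j|\le I_j^2e^{|I_j|}$ and $|I_j|\le\tau/6$, we get $\phi_j(x)\phi_j(y)|R_j|\le\zeta^2\tau^2e^{\tau/2}$.

Altogether, $e^{-\tau}|S-1-\epsilon|=O(\epsilon(\tau^2+\tau^3)e^{-\tau/2})=O(\epsilon\min(1,\tau))$. Lemma~\ref{lem:rare}(a) completes the proof.
\end{proof}

\subsection{General Models Reduce to Balanced Models}
Let $t_i=2H+i\pi/(2\zeta)$. The function $\phi_j$ equals its minimum $\sqrt\epsilon$ on the set $Q_j$, where
\[Q_0=\{t_1,t_3,t_5,\dots\},\qquad Q_1=[0,t_0]\cup\{t_2,t_4,\dots\}.\]
We cut the $j$th part at these scales, where it has little mass. The \emph{$0$-windows} are $[0,t_1),[t_1,t_3),\dots$, and the \emph{$1$-windows} are $[0,t_0),[t_0,t_2),\dots$. Each window has length $O(1/\sqrt\epsilon)$, and so does its image under $g_j$. We say that $x$ is in a window if $\lambda_x$ is.

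The first $0$-window contains the balanced variables, and needs a separate treatment. Let $h^*=\sgn(h)g_0(|h|)$. Since $g_0(t)=t$ on $[0,2H]$, the function $h^*$ is $1$-Lipschitz for $\tau_0$. Let $d^*$ be the metric of the model $(\tau_0,h^*,s)$, which has the same poles as the original model. Theorem~\ref{thm:bulk} gives a map $\Psi$ on $\{x:\lambda_x<t_1\}\cup\{\zero,\one\}$ that is $\epsilon$-accurate for $d^*$.

Now define maps $f_0,f_1$ on the vertices, one window at a time. On the first $0$-window, put $f_0(x)=\Psi(x)-\Psi(\pol(x))$. On every other $j$-window, let $f_j$ be the embedding of $r_j$ from Corollary~\ref{cor:window}, translated so that $o\mapsto0$. All these maps take values in the \emph{same} space $\R^k$, where $k=2^{O(1/\sqrt\epsilon)}\log n$. If $\lambda_x,\lambda_y\ge H$, then
\begin{align}
\|f_j(x)\|&=(1+O(\epsilon))\mu_{j,x},\label{eq:norm}\\
\|f_j(x)-f_j(y)\|&=(1+O(\epsilon))r_j(x,y)\quad\text{if $x,y$ have the same pole and the same $j$-window.}\label{eq:win}
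\end{align}
On the first $0$-window these follow from Lemma~\ref{lem:rare}(b) applied to $(\tau_0,h^*,s)$, since $|h^*|=g_0(\lambda)\ge\lambda$.

Let $\omega_j(x)=\min(1,\dist(\lambda_x,Q_j))$. Our embedding is
\[F(x)=\big(\Psi(\pol(x))+\omega_0(x)f_0(x),\ \omega_1(x)f_1(x)\big)\in\R^{2k}.\]

\begin{lemma}[Cutting is cheap]\label{lem:cut}
If $x,y$ have the same pole and $H\le\lambda_x\le\lambda_y$, then for $j\in\{0,1\}$,
\[\|\omega_j(x)f_j(x)-\omega_j(y)f_j(y)\|=r_j(x,y)+O(\epsilon\,r(x,y)).\]
\end{lemma}
\begin{proof}
Let $\Delta=\min(1,\lambda_y-\lambda_x)$, so that $|\omega_j(x)-\omega_j(y)|\le\Delta$. As $g_j$ is increasing, $\mu_{j,y}\le\mu_{j,x}$. As $\lambda_y-\lambda_x\le\tau(x,y)$ and $\tau_j\le\frac76\tau$, Lemma~\ref{lem:rare}(a) gives
\begin{equation}\label{eq:compare}
\Delta\mu_x=O(r(x,y)),\qquad r_j(x,y)=O\big(\phi_j(\lambda_x)^2r(x,y)\big).
\end{equation}
Note also that $\phi_j(t)^2\le2\epsilon$ whenever $\dist(t,Q_j)\le1$.

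\textbf{Case 1: $\dist(\lambda_x,Q_j)\le1$.} Then $r_j(x,y)=O(\epsilon r(x,y))$, and $f_j(x),f_j(y)$ have norm $O(\epsilon\mu_x)$. If $x,y$ share a $j$-window, the left side is at most $\|f_j(x)-f_j(y)\|+\Delta\|f_j(y)\|$. Otherwise a point of $Q_j$ lies in $[\lambda_x,\lambda_y]$, so $\omega_j(x),\omega_j(y)\le\Delta$. Either way the left side is $O(\epsilon r(x,y))$, by \eqref{eq:win} and \eqref{eq:compare}.

\textbf{Case 2: $\dist(\lambda_x,Q_j)>1$, and $x,y$ share a $j$-window.} Now $\omega_j(x)=1$, so the left side is within $(1-\omega_j(y))\|f_j(y)\|$ of $\|f_j(x)-f_j(y)\|$. If this error is nonzero, then $\mu_{j,y}\le2\epsilon\mu_y\le2\epsilon\mu_x$, and the error is $O(\epsilon\Delta\mu_x)$. Apply \eqref{eq:win} and \eqref{eq:compare}.

\textbf{Case 3: $\dist(\lambda_x,Q_j)>1$, and the windows differ.} Some $t\in Q_j$ lies in $[\lambda_x+1,\lambda_y]$. So $\Delta=1$ and $\mu_{j,y}\le e^{-2g_j(t)}=\epsilon e^{-2t}\le\epsilon\mu_x$. By \eqref{eq:norm} and Lemma~\ref{lem:rare}(a), both the left side and $r_j(x,y)$ equal $\mu_{j,x}+O(\epsilon\mu_x)$. Apply \eqref{eq:compare}.
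\end{proof}

\thmmain*
\begin{proof}
We show that $F$ is $\epsilon$-accurate for $d$. Two observations will be used. If $\lambda_x\le2H$, then $F(x)=(\Psi(x),0)$ and $h^*_x=h_x$. If $\lambda_x\ge H$, then $F(x)$ is within $O(\mu_x)$ of $(\Psi(\pol(x)),0)$, and $d(x,\pol(x))\le\mu_x$. Now take two vertices with $\lambda_x\le\lambda_y$.

\textbf{Case 1: $\lambda_x\ge H$ and the poles agree.} Lemmas~\ref{lem:cut}, \ref{lem:split} and \ref{lem:rare}(b) give
\[\|F(x)-F(y)\|=r_0(x,y)+r_1(x,y)+O(\epsilon r(x,y))=(1+O(\epsilon))d(x,y).\]

\textbf{Case 2: $\lambda_x\ge H$ and the poles differ.} Since $\mu_x,\mu_y\le\epsilon^2$, both $d(x,y)$ and $\|F(x)-F(y)\|$ equal $1+O(\epsilon)$.

\textbf{Case 3: $\lambda_x<H$ and $\lambda_y>2H$.} Replacing $y$ by its pole changes both distances by $O(\mu_y)=O(\epsilon^4)$. This is negligible, because $d^*(x,\pol(y))=d(x,\pol(y))\ge\epsilon^2/2$.

\textbf{Case 4: $\lambda_x<H$ and $\lambda_y\le2H$.} Here $\|F(x)-F(y)\|=(1+O(\epsilon))d^*(x,y)$, and $h^*=h$ at $x$ and $y$. If $\lambda\le2H$ along the whole path, then $\tau_0(x,y)=\tau(x,y)$, so $d^*(x,y)=d(x,y)$. Otherwise, consider the path from $x$ until $\lambda$ first reaches $2H$. It has the same length in $\tau$ and $\tau_0$, and this length is at least $H$. By \eqref{eq:far}, $d^*(x,y)=(1+O(\epsilon))d(x,y)$.
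\end{proof}

\section{A Matching Lower Bound}

\thmlower*
\begin{proof}
Let $m$ be an even integer in $[1/\epsilon,2/\epsilon]$, let $\ell=\lfloor1/(48\sqrt\epsilon)\rfloor$, and let $N=\lfloor\sqrt n\rfloor$. Take the complete $m$-ary tree of depth $\ell$, and give each of its leaves $N$ children. The root variable equals $1$. Every other variable is the product of its parent and an independent fair bit. Attach to the root one more variable $\zero$, which always equals $0$. Since $m^\ell\le n^{1/24}$, there are at most $4m^\ell N\le n$ variables. If $x$ has depth $i$, $p=2^{-i}$, and $y,y'$ are distinct children of $x$, then
\[d(\zero,x)=p,\qquad d(\zero,y)=d(x,y)=d(y,y')=p/2.\]
Suppose that $F$ maps into $\R^k$, with $d(x,y)\le\|F(x)-F(y)\|\le(1+\epsilon)d(x,y)$ and $F(\zero)=0$. For $S\subseteq[k]$, write $v|_S$ for $v$ with the coordinates outside $S$ set to zero.

\emph{Children lie near a box.} Fix $x$ as above. Let $w_y$ be the point nearest to $F(y)$ in the axis-parallel box with opposite corners $0$ and $F(x)$. Working coordinate by coordinate,
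\[2\|F(y)-w_y\|=\|F(y)\|+\|F(x)-F(y)\|-\|F(x)\|\le\epsilon p.\]
Consequently, for distinct children,
\begin{equation}\label{eq:sep}
\|w_y-w_{y'}\|\ge(1/2-\epsilon)p.
\end{equation}

\emph{Each coordinate survives in half of the children.} Suppose $x$ has depth less than $\ell$. For $j\in[k]$, let $\nu_j=|F(x)[j]|$, and write $w_y[j]=u_{y,j}F(x)[j]$ with $u_{y,j}\in[0,1]$. Let $a_j(t)$ be the fraction of children with $u_{y,j}>t$. For independent uniform children $y,y'$,
\[\E\|w_y-w_{y'}\|=\sum_j\nu_j\int_0^12a_j(1-a_j)\,dt=\frac{\|F(x)\|}2-2\sum_j\nu_j\int_0^1\Big(a_j-\frac12\Big)^2dt.\]
By \eqref{eq:sep}, the left side is at least $(1-\epsilon)(1/2-\epsilon)p$. Since $\|F(x)\|\le(1+\epsilon)p$, we obtain $\sum_j\nu_j\int_0^1(a_j-\frac12)^2dt\le\epsilon p$.

Assign coordinate $j$ to the $m/2$ children with the largest $u_{y,j}$, breaking ties arbitrarily. Let $R_y$ be the set of coordinates assigned to $y$. For each $t$, the sets $\{y:u_{y,j}>t\}$ and $\{y:j\in R_y\}$ are nested, so they differ in a fraction $|a_j(t)-\frac12|$ of the children. By Cauchy--Schwarz,
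\begin{equation}\label{eq:half}
\E_y\big\|F(y)-F(x)|_{R_y}\big\|\le\frac{\epsilon p}2+\sum_j\nu_j\int_0^1\Big|a_j-\frac12\Big|\,dt\le\Big(\frac\epsilon2+\sqrt{\epsilon(1+\epsilon)}\Big)p\le2\sqrt\epsilon\,p.
\end{equation}

\emph{A random path.} Let $x_0,\dots,x_\ell$ be a uniformly random downward path from the root. Put $S_0=[k]$ and $S_{i+1}=S_i\cap R_{x_{i+1}}$, and let $B_i=2^i\|F(x_i)|_{[k]\setminus S_i}\|$. Given the past, each coordinate lies in $R_{x_{i+1}}$ with probability exactly $1/2$. Hence $\E|S_\ell|=2^{-\ell}k$. The restriction of $F(x_i)|_{R_{x_{i+1}}}$ to $[k]\setminus S_{i+1}$ is $F(x_i)|_{R_{x_{i+1}}\setminus S_i}$, whose conditional expected norm is $2^{-i-1}B_i$. So \eqref{eq:half} gives $\E B_{i+1}\le\E B_i+4\sqrt\epsilon$, and $\E B_\ell\le4\ell\sqrt\epsilon\le1/12$. By Markov's inequality, some path has both $|S_\ell|\le3\cdot2^{-\ell}k$ and $B_\ell\le1/4$.

\emph{Volume.} Consider the $N$ children $y$ of the endpoint $x_\ell$ of this path, and let $p=2^{-\ell}$. Their points $w_y$ lie in the box of $F(x_\ell)$, so outside $S_\ell$ any two of them differ by at most $p/4$. By \eqref{eq:sep}, the vectors $w_y|_{S_\ell}$ are at distance at least $p/5$ from each other. They have norm at most $2p$, so comparing volumes gives $N\le21^{|S_\ell|}$. Therefore $k\ge2^\ell\log N/(3\log21)$.
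\end{proof}

\section{Capped Trees and Other Graphical Models}

\subsection{Capped Tree Metrics Reduce to Tree Ising Models}

For a fixed cap $M$, the model with $h=0$, all signs $+1$ and $\tau=t/M$ has $2Md=M(1-e^{-t/M})$. This is within a factor $e/(e-1)$ of $\min(t,M)$, a comparison also used in \cite{MN15}. Varying caps are only slightly harder.

\corcap*
\begin{proof}
Points at capped distance zero have the same capped distances to all other points, so it suffices to embed one from each class. We may then add a tiny constant to $M$ and assume $M>0$. Extend $M$ linearly along the edges. Let $\tau(x,y)=\int_{x\to y}dt/M$ and $\lambda=-\frac12\log M$, which is $1$-Lipschitz for $\tau$. For $M_x\ge M_y$, Lemma~\ref{lem:rare}(a) gives $r_{\tau,\lambda}(x,y)=\Theta(M_x\min(1,\tau(x,y)))$.

Within $t$-distance $M_x/2$ of $x$, the cap lies in $[M_x/2,3M_x/2]$. So $\tau(x,y)=\Theta(t(x,y)/M_x)$ if $t(x,y)\le M_x/2$, and $\tau(x,y)\ge1/3$ otherwise. In both cases $r_{\tau,\lambda}(x,y)=\Theta(\min(t(x,y),M_x))$. After adding a large constant to $\lambda$, Lemma~\ref{lem:rare}(b) shows that $r_{\tau,\lambda}$ is within a constant factor of the metric of the model with $h=-\lambda$ and all signs $+1$. Apply Theorem~\ref{thm:main}.
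\end{proof}

\subsection{Polytrees Reduce to Tree Ising Models}

\thmpoly*
\begin{proof}
By perturbation, assume that no variable is constant. Let $d$ be the metric of the polytree. Let $\tilde d$ be the metric of the tree Ising model on the same tree with the same joint law on each edge. By Theorem~\ref{thm:main}, it suffices to show $\frac12d\le\tilde d\le\frac32d$. We use the $d$-separation criterion \cite{Pea88}. Fix two vertices $x,y$.

If the path between them contains no collider $u\to w\leftarrow v$, its variables form a Markov chain in the polytree. Then $d(x,y)=\tilde d(x,y)$.

If it contains such a collider, then in the polytree $X_x$ is independent of $X_y$, and $X_u$ is independent of $X_v$. Write $P_x=\Pr[X_x=1]$ and $\sigma_x^2=P_x(1-P_x)$. The first independence gives $d(x,y)=P_x(1-P_y)+P_y(1-P_x)\ge2\sigma_x\sigma_y$. By the second and Bessel's inequality, the edge correlations satisfy $\rho_{uw}^2+\rho_{vw}^2\le1$, so $|\rho_{uw}\rho_{vw}|\le1/2$. In the tree Ising model, the correlation $\tilde\rho$ of $X_x$ and $X_y$ is the product of the edge correlations, so $|\tilde\rho|\le1/2$. The marginals agree, and hence $|\tilde d(x,y)-d(x,y)|=2\sigma_x\sigma_y|\tilde\rho|\le d(x,y)/2$.
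\end{proof}

\subsection{Treewidth Two}

We realize a variant of the diamond graph, and apply the argument of Lee and Naor \cite{LN04}. The example in \cite{CCP23} couples the two midpoints of each diamond through a switch node. Making them independent removes that node and costs only a constant factor.

\thmtw*
\begin{proof}
Start with one edge $v_0v_1$, of level $0$. For $i=1,\dots,\ell$ and each edge $uv$ of level $i-1$, add two \emph{twins} $w,w'$ and the four edges $uw,wv,uw',w'v$, of level $i$. All old edges are kept. Each new vertex is joined to two adjacent vertices, so the treewidth is $2$. The number of vertices is $n=\Theta(4^\ell)$.

For the Bayesian network, set $X_{v_0}=0$ and $X_{v_1}=1$. Let each new vertex $w$ independently copy $X_u$ or $X_v$, with probability $1/2$ each. Edges of level $i$ then have distance $2^{-i}$, and so do the $4^{i-1}$ pairs of twins of level $i$.

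Suppose $F$ embeds this metric into $\ell_1^k$ with $d(x,y)\le\|F(x)-F(y)\|\le\alpha d(x,y)$. After padding, $k\ge3$. Let $p=1+1/\log k$ and $\varrho(x,y)=\|F(x)-F(y)\|_p$, so that $d/e\le\varrho\le\alpha d$. Lemma 2.1 of \cite{LN04} states that for $1<p\le2$, any four points of $\ell_p$ satisfy
\[\varrho(u,v)^2+(p-1)\varrho(w,w')^2\le\varrho(u,w)^2+\varrho(w,v)^2+\varrho(v,w')^2+\varrho(w',u)^2.\]
Sum this over all pairs of twins. The edges of levels $1,\dots,\ell-1$ cancel, and we get $(p-1)\ell/(4e^2)\le\alpha^2$. Thus $\log k\ge\ell/(4e^2\alpha^2)$.

For the Ising model, use spins $\xi\in\{\pm1\}$ and a parameter $B>0$. Sample $(\xi_{v_0},\xi_{v_1})$ with probability proportional to $\exp(-B\xi_{v_0}\xi_{v_1})$. Sample each new vertex with conditional probability
\[\frac{\exp(B\xi_w(\xi_u+\xi_v))}{2\cosh(B(\xi_u+\xi_v))}=\frac12\exp\big(B\xi_w\xi_u+B\xi_w\xi_v-J\xi_u\xi_v-J\big),\qquad J=\tfrac12\log\cosh2B.\]
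The product of these factors is an Ising model on the same graph with no external field. As $B\to\infty$, its metric converges to that of the Bayesian network. For large $B$, all distances used above are within a factor $2$ of their limits, and the same argument applies.
\end{proof}

\section{Discussion and Open Problems}

\subsection{The Dependence on $\epsilon$}
Theorems~\ref{thm:main} and \ref{thm:lower} match only up to the constant in the exponent, which we have not tried to optimize. They also leave a gap when $\epsilon$ is below about $(\log\log n/\log n)^2$. In that range, applying Theorem~\ref{thm:lower} with the smallest permitted $\epsilon$ shows that $n^{\Omega(1/\log\log n)}$ dimensions are needed, but we do not determine the exact answer.

With no external field, the dimension is polynomial in $1/\epsilon$, but our exponent is large. The lower bound for stars \cite{LM13} applies to these models too, and is nearly quadratic.

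\begin{openproblem}
Do $O(\epsilon^{-2}\log n)$ dimensions suffice for distortion $1+\epsilon$ for tree Ising models with no external field?
\end{openproblem}

\subsection{Other Distributions}
Our reduction for polytrees loses a factor of $3$.

\begin{openproblem}
What dimension is needed to embed binary polytrees with distortion $1+\epsilon$?
\end{openproblem}

Finally, Theorem~\ref{thm:main} fails for variables with four states. In the network of Theorem~\ref{thm:tw}, order the endpoints of each edge $uv$ so that $X_u\le X_v$. The triple $(X_u,X_w,X_v)$ of a new vertex $w$ then takes only the values $000,001,011,111$. These triples form a Markov model on a tree, and attaching to each triple a leaf equal to $X_w$ reproduces the hard metric.

\begin{openproblem}
Does the metric $\Pr[X_i\ne X_j]$ of every three-state Markov model on a tree embed into $\ell_1$ with constant distortion and $n^{o(1)}$ dimensions?
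\end{openproblem}

\end{document}
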